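\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\DD}{\mathcal D}
\newcommand{\low}{\mathcal S}
\newcommand{\blk}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Time-periodic solutions to the Navier--Stokes equations\\ with drift along periodic walls:\\ The wake at spatial infinity}
\author{Claude}
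\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional Navier--Stokes flow driven by a force of arbitrary size that travels through an arbitrary open set, periodic in the direction of travel. Every weak solution is shown to have the summability of the Oseen wake. No regularity of the boundary or of the solution is required, and no energy inequality. Along a wire or a row of obstacles we identify the asymptotic profile: it is the Oseen wake divided by the logarithm of the distance. There, and above an arbitrarily rough wall, the kinetic energy is finite, in contrast to the whole space.
\end{abstract}

\section{Introduction}

Let $L,T>0$, and let $\Omega\subset\R^3$ be an open set with $\Omega+Le_1=\Omega$. The subject of this paper is the behaviour at spatial infinity of solutions to
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=f,\quad \Div u=0&&\text{in }\R\times\Omega,\\
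&u=0&&\text{on }\R\times\partial\Omega
\end{aligned}\right.
\end{equation}
that vanish at infinity and satisfy
\begin{equation}\label{per}
u(t+T,x+Le_1)=u(t,x).
\end{equation}
The force also satisfies \eqref{per} and is supported in a ball that moves with velocity $\lambda e_1$, where $\lambda:=L/T$. It models a body travelling along a rough floor, a wire, or a row of obstacles. We call $\R^3\setminus\Omega$ the \emph{wall}. In a frame attached to the body, \eqref{NS}--\eqref{per} is a $T$-periodic problem with the drift term $-\lambda\partial_1u$, posed in a domain that moves periodically.

The aim is to describe the wake for data of any size. Without a wall this is classical. By work of \textsc{Finn} \cite{Finn65}, \textsc{Babenko} \cite{Babenko} and \textsc{Galdi} \cite{Galdi}, a steady flow with finite Dirichlet integral is asymptotic to $\Gamma F$, where $\Gamma$ is the Oseen fundamental solution and $F$ is the total force. The decisive step is to show that the velocity belongs to $L^q$ for $q$ close to $2$. The kinetic energy is infinite unless $F=0$ \cite{Finn60}. \textsc{Galdi} and \textsc{Kyed} \cite{GK} obtained the same profile for time-periodic weak solutions in $\R^3$, under an integrability condition which makes them smooth. Sharper results for such solutions are due to \textsc{Eiter} \cite{Eiter} and to \textsc{Eiter} and \textsc{Galdi} \cite{EG}. Steady flows along a flat wall were analysed, for small data, in \cite{HW,GWZ}.

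These works rest on an explicit solution of the linear problem. For a general periodic wall no such formula is available, and the time average of the flow solves no boundary value problem of its own. One would also like to avoid regularity hypotheses, since a smooth force can produce a singularity; see the proof in \cite{LR} of the blow-up theorem announced by OpenAI.

We prove Babenko's summability theorem for all weak solutions in every periodic open set. We then determine the wake along a wall that is contained in a cylinder. However thin such a wall is, it reduces the wake at distance $R$ by a factor $\log R$, and this is just enough to make the kinetic energy finite. The energy is also finite above any rough floor.

The results have limits that should be stated at the outset. They are formulated in integral norms and as scaling limits. We do not obtain the pointwise remainder estimate of \cite{GK} without the regularity condition imposed there. We do not know whether every wall of positive capacity makes the energy finite, and we do not treat $\lambda=0$.

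As in \cite{GK,Kyed}, we work on a locally compact Abelian group. Here the group is twisted, so that one may restrict $x$ to a single cell and let $t$ range over $\R$. Large distances in the wake then correspond to low frequencies in time. Operators acting on $t$ alone preserve both the boundary condition and incompressibility, so the pressure does not enter the summability proof. We combine \textsc{Kaplan}'s device of testing with the Hilbert transform in time \cite{Kaplan} (see also \cite{AEN}) with a dyadic argument of frequency envelope type \cite{Tao}. The small parameter is the share of the Dirichlet integral carried by a low frequency band.

\section{Statement of the main results}

We write $x=(x_1,y)$ with $y\in\R^2$, and put
\[
Q:=(0,L)\times\R^2,\qquad Q_r:=\{x\in Q:\abs y<r\},\qquad G:=(\R\times\R^3)/\Z(T,Le_1).
\]
Functions satisfying \eqref{per} are functions on $G$, and
\begin{equation}\label{haar}
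\int_Gg:=\int_0^T\!\!\int_{\R^3}g\dd x\dd t=\int_\R\int_Qg\dd x\dd t .
\end{equation}
Fields on $\Omega$ are extended by zero. Let $V\subset L^6(\R^3)^3$ be the completion of the space $C^\infty_{0,\sigma}(\Omega)$ of solenoidal test fields in the norm $\norm{\nabla\cdot}_2$, and let $W$ be its closure in $H^1$. By $\VV$ and $\WW$ we denote the Hilbert spaces of fields in $L^2_{loc}(\R;V)$ and $L^2_{loc}(\R;W)$, respectively, that satisfy \eqref{per}. The smooth solenoidal fields on $G$ with compact support in the image of $\R\times\Omega$ form a dense subspace $\DD$ of both.

Throughout we assume that, for some $R_0>0$,
\begin{equation}\label{force}
f\in L^2(G)^3,\qquad f(t,x)=0\quad\text{if }\abs{x-\lambda te_1}>R_0 .
\end{equation}

\begin{defn}\label{def}
A field $u$ is a \emph{weak solution} to \eqref{NS}--\eqref{per} if
\begin{enumerate}
\item[1)] $u\in\VV$,
\item[2)] $u(\cdot+s)-u$ belongs to a bounded subset of $\WW$ for $0\le s\le T$,
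\item[3)] for all $\varphi\in\DD$,
\begin{equation}\label{weak}
\int_G-u\cdot\partial_t\varphi+\nabla u:\nabla\varphi+(u\cdot\nabla u)\cdot\varphi=\int_Gf\cdot\varphi .
\end{equation}
\end{enumerate}
\end{defn}

Condition 2) replaces the requirement in \cite{GK,Kyed} that the oscillatory part have finite energy. It does not ask $u$ itself to have finite energy. Two familiar classes are included, because $\norm{v(\cdot+se_1)-v}_2\le\abs s\norm{\partial_1v}_2$. The first consists of the physically reasonable weak solutions of \cite[Definition 2.1]{GK}, written in the frame at rest. The second consists of the steady flows $u=v(x-\lambda te_1)$, $v\in V$, in a cylinder $\Omega=\R\times\Sigma$ with arbitrary open cross-section.

\begin{prop}\label{exist}
A weak solution exists for every $\Omega$ and every $f$ as above.
\end{prop}

The first theorem holds without any assumption on $\partial\Omega$.

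\begin{thm}\label{T1}
Every weak solution satisfies
\begin{equation}\label{summ}
\forall q\in(2,6]:\quad u\in L^2\big(\R;L^q(Q)\big)\cap L^2\big((0,T);L^q(\R^3)\big).
\end{equation}
If the wall has positive Newtonian capacity, then also
\begin{equation}\label{logR}
\forall R\ge2:\quad\int_0^T\!\!\int_{\abs{x_1-\lambda t}<R}\abs u^2\dd x\dd t\le C\log R .
\end{equation}
If $u\in L^4(G)^3$, then $\int_G\abs{\nabla u}^2=\int_Gf\cdot u$.
\end{thm}

The threshold $q=2$ in \eqref{summ} and the growth in \eqref{logR} are those of the Oseen wake. For steady flows in cylinders, \eqref{summ} gives $u\in L^4(G)^3$. Hence they all satisfy the energy equality, and they vanish if $f=0$.

To describe the profile, let
\[
\Pi(\eta):=\begin{pmatrix}1&0\\0&I-\eta\otimes\eta/\abs\eta^2\end{pmatrix},\qquad
H(t,y):=\frac{1_{t>0}}{(2\pi)^2}\int_{\R^2}\Pi(\eta)\,e^{-t\abs\eta^2+i\eta\cdot y}\dd\eta .
\]
The blocks of $H$ are the heat kernel and the Stokes kernel of the plane. This is the wake part of the Oseen fundamental solution: $R\,\Gamma(-\lambda Rt,\sqrt R\,y)\to H(t,y)/\lambda$ as $R\to\infty$. We write $\bar u(t,y):=L^{-1}\int_0^Lu(t,x_1,y)\dd x_1$. This is the velocity at distance $\lambda t$ behind the body, averaged over one cell.

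\begin{thm}\label{T2}
Suppose that the wall has positive capacity and is contained in a cylinder $\{\abs y\le\rho\}$. Then every weak solution belongs to $L^2(G)^3$.

Suppose in addition that $\Omega$ is connected and has Lipschitz boundary. Then the Stokes problem
\begin{equation}\label{cell}
-\Delta U+\nabla P=\int_\R f\dd t-\Div\int_\R u\otimes u\dd t,\quad\Div U=0\quad\text{in }\Omega,\qquad U|_{\partial\Omega}=0,
\end{equation}
has exactly one solution $U\in H^1_{loc}$ that is $L$-periodic in $x_1$ and has $\nabla U\in L^2(Q)$. The mean of $U$ over $Q_r$ has a limit $U_\infty$ as $r\to\infty$, and
\begin{equation}\label{profile}
(R\log R)\ \bar u\big(Rt,\sqrt R\,y\big)\longrightarrow H(t,y)\,\kappa,\qquad\kappa:=4\pi\diag(1,2,2)\,U_\infty,
\end{equation}
as $R\to\infty$, in the sense of distributions on $\R\times\R^2$.
\end{thm}

The logarithm is the one familiar from the heat equation in a plane exterior domain. The coefficient $\kappa$ is not the total force; it involves the Reynolds stress of the entire flow.

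\begin{thm}\label{T3}
Let $u$ be a weak solution.
\begin{enumerate}
\item[a)] If $\{x_3>h\}\subset\Omega\subset\{x_3>0\}$ for some $h\ge0$, then $u\in L^2(G)^3$.
\item[b)] If $\Omega=\R^3$ and $F:=T^{-1}\int_Gf$, then $u-\Gamma(x-\lambda te_1)F\in L^2(G)^3$.
\end{enumerate}
\end{thm}

Part b) is included for comparison. It identifies the profile of \cite{GK} for all weak solutions, since $\Gamma F\notin L^2$ for $F\neq0$. It could also be derived from the classical $L^q$ theory of the Oseen system.

\section{Notation}

We write $A\lesssim B$ for $A\le CB$. The constant may depend on $\Omega$, $L$, $T$, $f$, $u$ and fixed exponents, but not on a frequency, a dyadic index or a scale. For functions on $G$, $\norm\cdot_q$ is the norm of $L^q(G)$ and $\norm\cdot_{r,q}$ that of $L^r(\R;L^q(Q))$. The Hermitian product of $L^2(Q)$ is $\langle\cdot,\cdot\rangle$, and its norm is $\norm\cdot_Q$.

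A hat denotes the Fourier transform in time, $\wh g(\tau)=\int_\R g\,e^{-i\tau t}\dd t$. A tilde denotes the Fourier transform in $y$, with dual variable $\eta$. For a symbol $m(\tau)$, the corresponding convolution in $t$ is $m(D_t)$. Function spaces are complexified when necessary.

We use three standard inequalities. For $z\in H^1(Q)$,
\begin{align}
\norm z_{L^q(Q)}&\lesssim\norm{\nabla z}_Q+\norm z_Q^{2/q}\norm{\nabla z}_Q^{1-2/q}&&(2\le q\le6),\label{GN}\\
\norm z_{L^2(Q_{R_0})}&\lesssim\norm{\nabla z}_Q+\norm z_Q^{1-2\beta}\norm{\nabla z}_Q^{2\beta}&&(0<\beta<\tfrac12).\label{GNloc}
\end{align}
To see these, apply the plane Gagliardo--Nirenberg inequality to the $x_1$-mean $\bar z$, and use $\norm{z-\bar z}_{H^1(Q)}\lesssim\norm{\nabla z}_Q$. If the wall has positive capacity, we choose the origin so that $Q\setminus\Omega$ has positive capacity. The capacitary Poincar\'e inequality \cite{Mazya} then gives
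\begin{equation}\label{poinc}
\forall r>0\ \ \forall z\in W:\quad\norm z_{L^2(Q_r)}\le C_r\norm{\nabla z}_Q .
\end{equation}

\section{Reformulation in a group setting}

Translations in time act unitarily on $\VV$ and $\WW$. The two descriptions of $G$ in \eqref{haar} give two different Bernstein inequalities. If $\wh\varphi$ is supported in $\abs\tau\le\mu$, where $\mu\le2$, then
\begin{equation}\label{bern}
\sup_t\norm{\varphi(t)}_{L^2(\R^3)}\lesssim\norm\varphi_2,\qquad
\norm\varphi_{r,q}\lesssim\mu^{\frac12-\frac1r}\norm\varphi_{2,q}\quad(2\le r\le\infty).
\end{equation}
For both, write $\varphi$ as its convolution with a Schwartz function of $t$. For the first, use that $t\mapsto\norm{\varphi(t)}_{L^2(\R^3)}$ is $T$-periodic. For the second, use Young's inequality on $\R$. The first inequality holds for any fixed $\mu$, with a constant depending on $\mu$. We also note that
\begin{equation}\label{rough}
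\norm{u\cdot\nabla u}_{L^1((0,T);L^{3/2}(\R^3))}\le C\norm{\nabla u}_2^2,\qquad
\Big|\int_Gf\cdot\varphi\Big|\le C\norm f_2\norm{\nabla\varphi}_2
\end{equation}
for $u,\varphi\in\VV$, by Sobolev's inequality and \eqref{force}.

\begin{proof}[Proof of Proposition \ref{exist}]
We use elliptic regularization \cite{Lions}. Let $X\subset\WW$ be the closure of $\DD$ in $H^1(G)$. Since $G$ is four-dimensional, $X\subset L^4(G)^3$. For $\varepsilon>0$, the Galerkin method, Brouwer's theorem and local compactness give $u=u^\varepsilon\in X$ such that
\begin{equation}\label{reg}
\int_G\varepsilon(\partial_tu\cdot\partial_t\varphi+u\cdot\varphi)+\partial_tu\cdot\varphi+\nabla u:\nabla\varphi+(u\cdot\nabla u)\cdot\varphi=\int_Gf\cdot\varphi
\end{equation}
for all $\varphi\in X$, and $\norm{\nabla u}_2^2+\varepsilon\norm{\partial_tu}_2^2+\varepsilon\norm u_2^2\le C$. In this proof $C$ is independent of $\varepsilon$.

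Let $0<s\le T$ and $\delta:=u(\cdot+s)-u$, and choose $\varphi:=\int_0^s\delta(\cdot-r)\dd r$. The map $u\mapsto\varphi$ has the imaginary symbol $(2\cos\tau s-2)/(i\tau)$, so the symmetric terms in \eqref{reg} vanish. Moreover $\int_G\partial_tu\cdot\varphi=\norm\delta_2^2$ and
\[
\sup_t\norm{\varphi(t)}_{L^3(\R^3)}\le Cs^{1/2}\norm\delta_2^{1/2}\norm{\nabla\delta}_2^{1/2}.
\]
By \eqref{rough}, $\norm\delta_2^2\le Cs+Cs^{1/2}\norm\delta_2^{1/2}$, and thus $\norm\delta_2\le Cs^{1/3}$. By the Kolmogorov--Riesz theorem, a sequence $u^\varepsilon$ with $\varepsilon\to0$ converges weakly in $\VV$ and strongly in $L^2_{loc}$. Its limit satisfies 1)--3).
\end{proof}

From now on $u$ is an arbitrary weak solution.

\begin{lem}\label{test}
Let $m\in C_0^\infty(\R\setminus\{0\})$. Then $m(D_t)u\in\WW$, and for all $\varphi\in\WW$,
\begin{equation}\label{band}
\int_G\partial_tm(D_t)u\cdot\varphi+\nabla m(D_t)u:\nabla\varphi=\int_G(f-u\cdot\nabla u)\cdot m(-D_t)\varphi .
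\end{equation}
\end{lem}

\begin{proof}
By 2) and the triangle inequality, $\norm{u(\cdot-s)-u}_\WW\lesssim1+\abs s$. The kernel $K$ of $m(D_t)$ is a Schwartz function of mean zero. Hence
\[
m(D_t)u=\int_\R K(s)\big(u(\cdot-s)-u\big)\dd s\in\WW .
\]
For $\varphi\in\DD$, insert $\varphi(\cdot+s)$ in \eqref{weak} and integrate against $K(s)$. This gives \eqref{band}. Both sides are continuous in $\varphi\in\WW$, by \eqref{bern} and \eqref{rough}.
\end{proof}

Fix an even $\chi\in C_0^\infty((-2,2);[0,1])$ with $\chi=1$ on $[-1,1]$. For $k\ge0$ put
\[
\low_k:=\chi(2^kD_t),\qquad\blk_k:=\low_k-\low_{k+1},\qquad u_k:=\blk_ku,\qquad w:=u-\low_0u .
\]
The frequencies of $u_k$ lie in $2^{-k-1}\le\abs\tau\le2^{-k+1}$. We have $u_k\in\WW$, and $w\in\WW$ by the same argument. Plancherel's theorem, applied to $\nabla u$ on $\R\times Q$, shows that $\low_ku\to0$ in $\VV$. Thus $u=w+\sum_{k\ge0}u_k$. We define
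\[
d_k:=\norm{\nabla u_k}_2,\qquad a_k:=\big(\norm{\nabla u_k}_2^2+2^{-k}\norm{u_k}_2^2\big)^{1/2},\qquad b_k:=(a_kd_k)^{1/2}.
\]
Then $\sum d_k^2<\infty$. From \eqref{GN} and \eqref{bern} we obtain
\begin{equation}\label{blocks}
\norm{u_k}_{2,q}\lesssim2^{k/q}a_k\quad(2\le q\le6),\qquad
\norm{u_k}_{2,4}\lesssim2^{k/4}b_k,\qquad\norm{u_k}_{\infty,4}\lesssim2^{-k/4}b_k .
\end{equation}
The following lemma is the core of the paper.

\begin{lem}\label{key}
For every $s<\frac12$ we have $a_k\lesssim2^{-sk}$.
\end{lem}

\begin{proof}
We may assume $s>\frac14$. Fix $\beta\in(s,\frac12)$.

\emph{Step 1: Coercivity.} Let $\mathcal H:=i\sgn(D_t)$. It maps $u_k$ to a real element of $\WW$. By Plancherel's theorem,
\[
\int_G\partial_tu_k\cdot u_k=0,\qquad\int_G\nabla u_k:\nabla\mathcal Hu_k=0,\qquad
\int_G\partial_tu_k\cdot\mathcal Hu_k\ge2^{-k-1}\norm{u_k}_2^2 .
\]
We take $m(D_t)=\blk_k$ and $\varphi=(1+\mathcal H)u_k$ in \eqref{band}. With $\psi:=\blk_k\varphi$ this yields
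\begin{equation}\label{coerc}
a_k^2\le2\int_G(f-u\cdot\nabla u)\cdot\psi,\qquad\norm{\nabla\psi}_2\lesssim a_k,\qquad\norm\psi_2\lesssim2^{k/2}a_k .
\end{equation}
The first inequality in \eqref{bern} and interpolation give $\sup_t\norm{\psi(t)}_{L^3(\R^3)}\lesssim2^{k/4}a_k$. With \eqref{rough} we arrive at the preliminary bound
\begin{equation}\label{apriori}
a_k\lesssim2^{k/4}.
\end{equation}

\emph{Step 2: The force.} The second inequality in \eqref{bern} gives
\begin{equation}\label{psi}
\norm\psi_{\infty,2}\lesssim a_k,\qquad\norm{\nabla\psi}_{\infty,2}\lesssim2^{-k/2}a_k .
\end{equation}
The restriction of $f$ to $\R\times Q$ has bounded support, contained in $\{\abs y\le R_0\}$. Therefore \eqref{GNloc} implies
\begin{equation}\label{fterm}
\Big|\int_Gf\cdot\psi\Big|\lesssim2^{-\beta k}a_k .
\end{equation}

\emph{Step 3: The nonlinear term.} Split $u=Y+Z$, where
\[
Y:=w+\sum_{j\le k+3}u_j\in\WW,\qquad Z:=\low_{k+4}u=\sum_{j\ge k+4}u_j .
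\]
Put $M_k:=2^{-k/4}+\sum_{j\ge0}2^{-\abs{j-k}/4}b_j$. This is finite, because $b_j\lesssim2^{j/8}$ by \eqref{apriori}. By \eqref{blocks},
\[
\norm Y_{2,4}\lesssim2^{k/4}M_k,\qquad\norm Z_{\infty,4}\lesssim2^{-k/4}M_k .
\]
By \eqref{bern}, $Z\in L^6(G)^3$, and hence $Z\cdot\nabla Z\in L^{3/2}(G)^3$. Its frequencies lie in $\abs\tau\le2^{-k-2}$, so it is orthogonal to $\psi\in L^3(G)^3$. Each of the other three terms of $u\cdot\nabla u$ contains a factor $Y(t)\in H^1(\R^3)^3$, which justifies an integration by parts over $\R^3$. Passing then to $\R\times Q$ and using \eqref{psi}, we find
\begin{equation}\label{nterm}
\Big|\int_G(u\cdot\nabla u)\cdot\psi\Big|
\le\norm Y_{2,4}^2\norm{\nabla\psi}_{\infty,2}+2\norm Y_{2,4}\norm Z_{\infty,4}\norm{\nabla\psi}_2\lesssim M_k^2\,a_k .
\end{equation}

\emph{Step 4: Absorption.} We insert \eqref{fterm} and \eqref{nterm} in \eqref{coerc} and apply the Cauchy--Schwarz inequality to the sum in $M_k$. The result is
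\begin{equation}\label{rec}
a_k\le C2^{-\beta k}+C\varepsilon_k\sum_{j\ge0}2^{-\beta\abs{j-k}}a_j,\qquad
\varepsilon_k:=\sum_{j\ge0}2^{-(\frac12-\beta)\abs{j-k}}d_j .
\end{equation}
This inequality is linear in $(a_j)$, and $\varepsilon_k\to0$ because $d_j\to0$.

For $\nu>0$ let $\omega_k:=2^{-sk}+\nu2^{sk}$. The number $A:=\sup_ka_k/\omega_k$ is finite by \eqref{apriori}. Since $s<\beta$, we have $\sum_j2^{-\beta\abs{j-k}}\omega_j\le C\omega_k$ uniformly in $\nu$. Hence there is a $k_0$, independent of $\nu$, such that \eqref{rec} gives $a_k/\omega_k\le C+A/2$ for $k\ge k_0$. For $k<k_0$ we have $a_k/\omega_k\le2^{sk}a_k$. Thus $A$ is bounded independently of $\nu$, and the lemma follows as $\nu\to0$.
\end{proof}

\section{Proof of the main theorems}

Since $w$ and all $u_k$ belong to $L^2(\R;H^1(Q))$, the transform $\wh u(\tau)\in H^1(Q)^3$ is defined for almost every $\tau$. All statements about $\tau$ below, limits included, are understood outside a null set.

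\begin{proof}[Proof of Theorem \ref{T1}]
Let $2<q\le6$ and choose $s\in(\frac1q,\frac12)$. By Lemma \ref{key} and \eqref{blocks}, $\sum_k\norm{u_k}_{2,q}<\infty$. By \eqref{bern}, also $\sum_k\norm{u_k}_q<\infty$. Now $L^q(G)\subset L^2((0,T);L^q(\R^3))$, and $\WW$ embeds in both spaces in \eqref{summ}. This proves \eqref{summ}.

In particular $\sigma:=u\otimes u$ belongs to $L^1(\R;L^r(Q))$ for $1<r\le3$. Consequently,
\begin{equation}\label{stress}
\tau\mapsto\wh\sigma(\tau)\quad\text{is bounded and continuous with values in }L^{4/3}(Q)\cap L^2(Q).
\end{equation}
Since $u(t)\in L^4(\R^3)^3$ for almost every $t$, the right-hand side of \eqref{band} can now be written as
\begin{equation}\label{divform}
\int_Gf\cdot m(-D_t)\varphi+\sigma:\nabla m(-D_t)\varphi .
\end{equation}
We take $\varphi=\overline{m_1(D_t)u}$, where $m_1\in C_0^\infty(\R\setminus\{0\})$ equals $1$ on the support of $m$. As $m$ is arbitrary, we obtain
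\[
i\tau\norm{\wh u}_Q^2+\norm{\nabla\wh u}_Q^2=\langle\wh f,\wh u\rangle+\langle\wh\sigma,\nabla\wh u\rangle .
\]
Suppose that the wall has positive capacity. Inequality \eqref{poinc} holds for $m(D_t)u(t)$ for all $m$ and $t$, hence for $\wh u(\tau)$ by Plancherel's theorem. The right-hand side above is therefore $O(\norm{\nabla\wh u}_Q)$. Its real and imaginary parts give
\begin{equation}\label{fibre}
\norm{\nabla\wh u(\tau)}_Q\lesssim1,\qquad\norm{\wh u(\tau)}_Q\lesssim\abs\tau^{-1/2},\qquad\norm{\wh u(\tau)}_{L^2(Q_r)}\le C_r .
\end{equation}
It follows that $\norm{u-\low_ku}_2^2\lesssim1+k$ and $\norm{u_j}_2\lesssim1$. By \eqref{bern}, the latter implies $\norm{\low_ku}_{\infty,2}\lesssim2^{-k/2}$. Hence $\int_{\abs t<2^k}\int_Q\abs u^2\lesssim1+k$, which is \eqref{logR} in view of \eqref{haar}.

Finally, let $u\in L^4(G)^3$. Take $m(\tau)=m_n(\tau):=\chi(2^{-n}\tau)-\chi(2^n\tau)$ and $\varphi=m_n(D_t)u$ in \eqref{band} and \eqref{divform}. Both $m_n(D_t)u$ and $m_n(D_t)^2u$ tend to $u$ in $\VV$. Thus $\int_G\abs{\nabla u}^2=\int_Gf\cdot u+\int_G\sigma:\nabla u$. The last integral vanishes, since its integrand is the divergence of $\frac12\abs u^2u$, and $u(t)\in L^3(\R^3)^3$.
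\end{proof}

We prepare the remaining proofs by reducing the far field to a problem in the plane. Let $0<\abs\tau\le\frac12$ and $\theta:=-\tau/\lambda$. By \eqref{per}, $e^{-i\theta x_1}\wh u(\tau)$ is $L$-periodic in $x_1$, and the same holds with $\wh f$ or $\wh\sigma$ in place of $\wh u$. Let $z(\tau,y)$, $f_0(\tau,y)$ and $\sigma_0(\tau,y)$ be the $x_1$-means of these three periodic functions. By Poincar\'e's inequality in $x_1$,
\begin{equation}\label{modes}
\norm{\wh u-e^{i\theta x_1}z}_Q\lesssim\norm{\nabla\wh u}_Q+\abs\tau\norm{\wh u}_Q .
\end{equation}
Put $\nabla_\theta:=(i\theta,\nabla_y)$, so that $\nabla_\theta\cdot z=0$ in $\R^2$. Define
\[
g:=(i\tau+\theta^2-\Delta_y)z+\nabla_\theta\cdot\sigma_0\in H^{-1}(\R^2)^3 .
\]
By \eqref{band}, the distribution
\begin{equation}\label{resolvent}
i\tau\wh u-\Delta\wh u+\Div\wh\sigma-\wh f\quad\text{annihilates }C^\infty_{0,\sigma}(\Omega),
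\end{equation}
and is therefore curl-free in $\Omega$. If $\Omega$ contains a cylinder $\R\times\Sigma$, averaging gives $\nabla_\theta\times(g-f_0)=0$ in $\Sigma$. Since $\theta\ne0$, this means
\begin{equation}\label{plane}
g+\nabla_\theta\mathfrak p=f_0\quad\text{in }\Sigma,\qquad\mathfrak p:=i\,(g-f_0)_1/\theta\in H^{-1}(\R^2).
\end{equation}
In the whole plane, the solution operator of this system has the symbol
\[
E(\tau,\eta):=\frac{I-\xi\otimes\xi/\abs\xi^2}{i\tau+\abs\xi^2},\qquad\xi:=(\theta,\eta).
\]
We have $\abs E\lesssim(\abs\tau+\abs\eta^2)^{-1}$ and $\abs\xi\abs E\lesssim(\abs\tau+\abs\eta^2)^{-1/2}$. By \eqref{stress} and the Hausdorff--Young inequality, $\wt\sigma_0$ is bounded in $L^2\cap L^4(\R^2)$. H\"older's inequality thus yields
\begin{equation}\label{response}
\norm{E\,\wt\sigma_0\xi}_{L^2(\R^2)}\lesssim\abs\tau^{-1/4},\qquad
\norm{\,\abs\eta E\,\wt\sigma_0\xi}_{L^2(\R^2)}\lesssim1,\qquad
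\norm{\min(\abs\eta,1)E}_{L^2(\R^2)}\lesssim\abs\tau^{-1/4}.
\end{equation}

\begin{lem}\label{wire}
Suppose that the wall has positive capacity and lies in $\{\abs y\le\rho\}$. Then there are vectors $N(\tau)\in\mathbb C^3$, $0<\abs\tau\le\frac12$, such that
\begin{equation}\label{N}
\norm{\wt z-EN}_{L^2(\R^2)}\lesssim\abs\tau^{-1/4},\qquad\abs{N(\tau)}\lesssim\frac1{\log(1/\abs\tau)} .
\end{equation}
Moreover $\wt z-EN$ is bounded in $L^{6/5}(\{\abs\eta<1\})$.
\end{lem}

\begin{proof}
We may assume $\rho\ge R_0$. We use \eqref{plane} with $\Sigma=\{\abs y>\rho\}$, where $f_0=0$. By \eqref{stress} and \eqref{fibre}, $g$ is bounded in $H^{-1}(\R^2)$. Let $c$ be the mean of $\mathfrak p$ over the annulus $A:=\{\rho<\abs y<\rho+1\}$. The last two components of \eqref{plane} and Ne\v cas' inequality show that $\mathfrak p-c$ is bounded in $L^2(A)$. The first component then shows that $\theta c$ is bounded.

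Let $\zeta(y)$ be smooth, equal to $0$ for $\abs y\le\rho+\frac13$ and to $1$ for $\abs y\ge\rho+\frac23$. Put
\[
\mathfrak p^\sharp:=c+\zeta(\mathfrak p-c),\qquad J:=g+\nabla_\theta\mathfrak p^\sharp .
\]
Then $J$ is supported in $\{\abs y\le\rho+\frac23\}$ and is bounded in $H^{-1}(\R^2)$. Taking the Fourier transform and using $\xi\cdot\wt z=0$, we get
\[
\wt z=E\big(\wt J-i\wt\sigma_0\xi\big).
\]
Let $N:=\wt J(0)$. Then $\abs N\lesssim1$, and $\abs{\wt J(\eta)-N}\lesssim\abs\eta$ for $\abs\eta\le1$. On $\{\abs\eta\ge1\}$, both $\wt z$ and $EN$ are bounded in $L^2$. The first estimate in \eqref{N} now follows from \eqref{response}. The last assertion of the lemma follows from
\[
\abs{\wt z-EN}\lesssim\abs\eta^{-1}(1+\abs{\wt\sigma_0})\qquad(\abs\eta<1),
\]
since $\abs\eta^{-1}\in L^{12/7}_{loc}$ and $\wt\sigma_0$ is bounded in $L^4$.

It remains to improve the bound on $N$. Fix a radial $\phi\in C_0^\infty(\R^2)$ with $\int\phi=1$. By the third estimate in \eqref{fibre}, $\int z\phi$ is bounded. Since $\abs\eta^{-1}(\wt\phi-1_{\abs\eta<1})\in L^2$ and $\nabla z$ is bounded in $L^2$, the integral $\int_{\abs\eta<1}\wt z\dd\eta$ is bounded too. Hence so is $\int_{\abs\eta<1}EN\dd\eta$. The numerator of $E$ differs from $\Pi(\eta)$ by $O(\abs\theta/\abs\eta)$. The angular mean of $\Pi$ is $\Lambda:=\diag(1,\frac12,\frac12)$. Therefore
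\begin{equation}\label{logE}
\int_{\abs\eta<1}E(\tau,\eta)\dd\eta=\pi\log(1/\abs\tau)\,\Lambda+O(1),
\end{equation}
and the second estimate in \eqref{N} follows.
\end{proof}

\begin{lem}\label{unique}
Under all the hypotheses of Theorem \ref{T2}, problem \eqref{cell} has at most one solution in the class stated there.
\end{lem}

\begin{proof}
Let $(U,P)$ solve the homogeneous problem. Since $\partial\Omega$ is Lipschitz, $P$ is locally square integrable up to the boundary. Since $\Omega$ is connected, $P-\gamma x_1$ is periodic for some constant $\gamma$. For $\abs y>\rho$ the $x_1$-mean satisfies $\Delta\bar U_1=\gamma$, and $\nabla\bar U_1\in L^2$ forces $\gamma=0$.

Interior estimates for the Stokes system give $\nabla P\in L^2(Q\setminus Q_{\rho+1})$, and hence $P-\bar P\in L^2(Q\setminus Q_{\rho+1})$. The means $(\bar U_2,\bar U_3,\bar P)$ solve the plane Stokes system for $\abs y>\rho$. Thus $\bar P$ is a harmonic conjugate of a square integrable vorticity, and the Laurent expansion shows that $\bar P=\mathrm{const}+O(\abs y^{-2})$. We may therefore assume $P\in L^2(Q\cap\Omega)$.

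Let $\zeta_n$ equal $1$ for $\abs y\le n$, $0$ for $\abs y\ge n^2$, and $2-\log\abs y/\log n$ in between. Testing with $\zeta_nU$ over one period gives
\[
\int_Q\zeta_n\abs{\nabla U}^2\lesssim\big(\norm{\nabla U}_Q+\norm P_{L^2(Q\cap\Omega)}\big)\,\Big\|\frac U{\abs y\log\abs y}\Big\|_{L^2(Q\setminus Q_n)} .
\]
By the plane Hardy inequality, the last factor tends to zero. So $\nabla U=0$, and $U=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We have $\norm E_{L^2(\R^2)}^2\lesssim\abs\tau^{-1}$. Hence \eqref{fibre}, \eqref{modes} and \eqref{N} give
\[
\norm{\wh u(\tau)}_Q^2\lesssim\frac1{\abs\tau\log^2(1/\abs\tau)}\qquad(\abs\tau\le\tfrac12).
\]
The right-hand side is integrable, so $\sum u_k$ converges in $L^2(G)$. Thus $u\in L^2(G)^3$.

Now let $\Omega$ be connected and Lipschitz. By \eqref{fibre} and \eqref{N}, every sequence $\tau_n\to0$ has a subsequence along which
\[
\wh u(\tau_n)\rightharpoonup U\ \text{ in }H^1_{loc}(\R^3),\qquad\log(1/\abs{\tau_n})\,N(\tau_n)\to\kappa'
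\]
for some $U$ and $\kappa'$. The field $U$ is periodic and solenoidal, vanishes outside $\Omega$, and has $\nabla U\in L^2(Q)$. By \eqref{stress} and \eqref{resolvent} it solves \eqref{cell}. By Lemma \ref{unique} it is real and independent of the sequence.

Decompose
\[
\wt z=1_{\abs\eta<1}EN+1_{\abs\eta<1}(\wt z-EN)+1_{\abs\eta\ge1}\wt z .
\]
Along the subsequence, the first term converges to $\pi\Lambda\kappa'$ times the Dirac mass at the origin. This follows from \eqref{logE}, from $N\to0$, and from $\int_{\abs\eta<1}\abs\eta\abs E\dd\eta\lesssim1$. The other two terms are bounded in $L^{6/5}$ and $L^2$, respectively. Since $z(\tau_n)\to\bar U$ locally, we conclude that
\[
\bar U-\frac{\Lambda\kappa'}{4\pi}\in L^6(\R^2)+L^2(\R^2).
\]
So $U_\infty$ exists and equals $\Lambda\kappa'/4\pi$, that is, $\kappa'=\kappa$. We have shown
\begin{equation}\label{Nlim}
\lim_{\tau\to0}\log(1/\abs\tau)\,N(\tau)=\kappa .
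\end{equation}

Let $\varphi\in C_0^\infty(\R\times\R^2)^3$ be real, let $\Phi$ be its Fourier transform in $(t,y)$, and put $\varphi_R(t,x):=\varphi(t/R,y/\sqrt R)$. By Plancherel's theorem,
\[
I_R:=\iint R\,\bar u(Rt,\sqrt R\,y)\cdot\varphi\dd y\dd t=\frac1{2\pi LR}\int_\R\langle\wh u,\wh\varphi_R\rangle\dd\tau .
\]
Here $\norm{\wh\varphi_R(\tau)}_Q\lesssim R^{3/2}(1+R\abs\tau)^{-3}$, so the range $\abs\tau>\frac12$ contributes $O(R^{-5/2})$. For $\abs\tau\le\frac12$, by \eqref{fibre}, \eqref{modes} and \eqref{N}, the field $\wh u$ differs in $L^2(Q)$ by $O(\abs\tau^{-1/4})$ from the inverse transform of $EN$. This difference contributes $O(R^{-1/4})$. After a change of variables we are left with
\[
I_R=\frac1{(2\pi)^3}\int_{\abs\tau\le R/2}\int_{\R^2}\frac1RE\Big(\frac\tau R,\frac\eta{\sqrt R}\Big)N\Big(\frac\tau R\Big)\cdot\overline{\Phi(\tau,\eta)}\dd\eta\dd\tau+O(R^{-1/4}).
\]
The matrix $R^{-1}E(\tau/R,\eta/\sqrt R)$ is bounded by $C(\abs\tau+\abs\eta^2)^{-1}$. It converges to $\Pi(\eta)/(i\tau+\abs\eta^2)$, which is the Fourier transform of $H$. By \eqref{N} and \eqref{Nlim}, the vector $(\log R)N(\tau/R)$ is bounded by $C\log(2+\abs\tau)$ and converges to $\kappa$. Dominated convergence gives $(\log R)I_R\to\iint H\kappa\cdot\varphi$, which is \eqref{profile}.
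\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
a) We may assume $h\ge R_0$. The wall has positive capacity, so \eqref{fibre} holds. Let $z^0$ be the inverse transform of $-iE\wt\sigma_0\xi$, and put $v:=z-z^0\in H^1(\R^2)^3$. Since $z=0$ for $x_3<0$, estimates \eqref{fibre} and \eqref{response} give
\begin{equation}\label{below}
\norm{\nabla v}_{L^2(\R^2)}\lesssim1,\qquad\norm v_{L^2(\{x_3<h\})}+\norm{z^0}_{L^2(\R^2)}\lesssim\abs\tau^{-1/4}.
\end{equation}
We have $\nabla_\theta\cdot v=0$ in $\R^2$. By \eqref{plane}, $(i\tau+\theta^2-\Delta_y)v+\nabla_\theta\mathfrak q=0$ in $\{x_3>h\}$ for some $\mathfrak q\in H^{-1}(\R^2)$.

Take the Fourier transform in $x_2$, with dual variable $\xi_2$, keeping the same letters. Put
\[
\xi':=(\theta,\xi_2),\qquad k:=\abs{\xi'},\qquad\mu:=(\abs\tau+k^2)^{1/2},\qquad s:=x_3-h .
\]
Let $(A,B)\in\mathbb C^2\times\mathbb C$ be the value of $v$ at $s=0$. The field
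\[
v^*:=\big((1-\mu s)A,\ -is\,\xi'\!\cdot A\big)e^{-\mu s}+B\big(-is\,\xi',\ 1+ks\big)e^{-ks}
\]
is solenoidal and has the same value at $s=0$. For $s>0$ the pressure solves $\mathfrak q''=k^2\mathfrak q$ and is tempered, so it is a multiple of $e^{-ks}$. We may therefore test with $v-v^*$ on $(0,\infty)$, and the pressure drops out. With norms in $L^2(0,\infty)$, this gives
\[
\mu^2\norm v^2+\norm{\partial_sv}^2\lesssim\mu^2\norm{v^*}^2+\norm{\partial_sv^*}^2\lesssim\mu\abs A^2+\mu^2\abs B^2/k .
\]
Hence $\norm v^2\lesssim\abs\tau^{-1/2}\abs A^2+\abs B^2/k$.

The boundary values are controlled from the side $x_3<h$. By \eqref{below} and the trace inequality, $\int\abs A^2\dd\xi_2\lesssim\abs\tau^{-1/4}$. Since $\abs{\partial_3v_3}\le k\abs v$, we also have $\abs B^2\le2k\int_{-\infty}^h\abs v^2\dd x_3$, and so $\int k^{-1}\abs B^2\dd\xi_2\lesssim\abs\tau^{-1/2}$. Together with \eqref{below} and \eqref{modes}, these bounds yield
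\[
\norm{\wh u(\tau)}_Q^2\lesssim\abs\tau^{-3/4}\qquad(\abs\tau\le\tfrac12).
\]
This is integrable, and $u\in L^2(G)^3$ follows as before.

b) Now \eqref{plane} holds with $\Sigma=\R^2$, so $\wt z=E(\wt f_0-i\wt\sigma_0\xi)$. By \eqref{force} and \eqref{haar},
\[
\wt f_0(\tau,\eta)=F/\lambda+O\big(\abs\tau+\min(\abs\eta,1)\big).
\]
Thus \eqref{response} gives $\norm{\wt z-EF/\lambda}_{L^2(\R^2)}\lesssim\abs\tau^{-1/4}$.

The Oseen fundamental solution has the symbol $(I-\xi\otimes\xi/\abs\xi^2)/(\abs\xi^2-i\lambda\xi_1)$. Therefore the transform of $\Gamma(x-\lambda te_1)F$ in $(t,y)$ is $e^{i\theta x_1}EF/\lambda$. Let $\mathscr R:=u-\Gamma(x-\lambda te_1)F$. By Lemma \ref{key}, the right-hand side of \eqref{modes} is square integrable over $\abs\tau\le\frac12$. Hence so is $\norm{\wh{\mathscr R}}_Q$. Over $\abs\tau\ge\frac12$, both $\norm{\wh u}_Q$ and $\norm E_{L^2(\R^2)}\lesssim\abs\tau^{-1}$ are square integrable. It follows that $\mathscr R-\low_k\mathscr R$ is bounded in $L^2(G)$. Finally, $\low_k\mathscr R\to0$ in the sense of distributions, because $\low_ku\to0$ in $\VV$ and $\Gamma\in L^q(\R^3)$ for $2<q<3$. Thus $\mathscr R\in L^2(G)^3$.
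\end{proof}

\end{document}
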